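# Twisted symmetric differentials and translates of the affine cone

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This paper gives a short, self-contained proof of the theorem of Bogomolov and De Oliveira [BoDeO08] on the spaces $H^0(X,S^m[\Omega^1_X(1)])$, for smooth subvarieties $X\subset\mathbb P^N$ of dimension $n>\frac23(N-1)$. The theorem identifies these twisted symmetric differentials with certain polynomials, and shows that they vanish if an iterated t-trisecant variety of $X$ fills $\mathbb P^N$. Our proof intersects the affine cone over $X$ with its own translates. The same intersections show that, in codimension one and two, such differentials exist exactly when $X$ lies on a quadric.

Brückmann [Br71] proved the vanishing of symmetric differentials for hypersurfaces, and Sakai [Sa79] for complete intersections with $n>N/2$. Schneider [Sc92] obtained $H^0(X,S^m\Omega^1_X(k))=0$ for $k<m$ and every smooth $X$ with $n>N/2$. The limiting case $k=m$ is the subject of [BoDeO08]. Building on that paper, De Oliveira and Langdon [DeOLa19] computed the algebra of these differentials in codimension two and for complete intersections of low codimension. Etesse [Et22] enlarged the range for complete intersections by cohomological methods.

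The main difficulty is to show that the tangent map of $X$ is surjective with connected fibers. In [BoDeO08], surjectivity comes from Zak's theorems on tangent varieties and linear normality [Za93], which rest on the Fulton–Hansen theorem [FuHa79]. Connectedness comes from the Lopez–Ran theorem on the double locus of a general projection [LoRa03], the trisecant lemma, and an analysis of a double cover inside a ruled variety. The codimension two result uses, in addition, the theorems of Ran [Ra83] and Kwak [Kw01] on trisecant lines.

None of these results is assumed here. Let $\hat X$ be the affine cone over $X$. Our starting point is that the points at infinity of $\hat X\cap(\hat X-v)$ are points of $X$ whose tangent space contains $v$. This gives, in a few lines, the one case of Zak's theorem on tangencies that we need. It also exhibits the general fiber of the tangent map as a hyperplane section of a smooth projective variety, which a single dimension count shows to be nonempty and connected. The other tools in section 1 are textbook ones: generic smoothness, Stein factorization, the connectedness of ample divisors, and the simple connectedness of affine space minus a subvariety of codimension at least two.

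Several of the ideas have earlier sources. Playing the ramification of a Stein factorization against Zak's theorem is the method of Lopez and Ran. Our ramification step is a shorter form of theirs, and it also gives surjectivity. Viewing the tangency locus as an ample divisor in the double locus is due to Bogomolov and De Oliveira, as are the formal deductions in section 1.3. The passage from differences of points on cones to limits of secants is familiar from the theory of joins [FlOCVo99], and no novelty is claimed for Lemma 1.1.

In the last section we show that a twisted symmetric differential produces a reflection exchanging the two ends of every secant through a general point. In codimension two the quadric containing $X$ can be written down from this reflection. This replaces the appeal to Ran and Kwak.

In the numbering of the arXiv version of [BoDeO08], our Theorem A is their Theorem 1.3, and our Theorem B is their Corollary 1.4 and Proposition 1.5. Our Theorem C is their Theorem C, and our Theorem D is their Theorems B and D. Their introduction also announces a converse to Theorem C. That converse is not part of the theorem as they state and prove it, and it is not claimed here.

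## 1. Twisted symmetric differentials on subvarieties of $\mathbb P^N$

### 1.1 Preliminaries

Throughout, $X\subsetneq\mathbb P^N$ is a smooth, irreducible, nondegenerate complex projective variety of dimension $n\ge2$ and codimension $c=N-n$. The condition $n>\frac23(N-1)$ is equivalent to

$$n-c+1\ge c. \tag{1.1.1}$$

Within this range, the convention $n\geq 2$ excludes only plane curves. They have to be excluded, since a plane curve of degree $d\ge3$ has $\Omega^1_X(1)=\mathcal O_X(d-2)$ and violates all four theorems below.

Let $V=\mathbb C^{N+1}$. For a closed subset $Y\subset\mathbb P^N$, write $\hat Y\subset V$ for its affine cone. For $x\in\hat X\setminus\{0\}$, let $T_x\subset V$ be the tangent space of $\hat X$ at $x$. It contains $x$, and its projectivization is the embedded tangent space $T_xX$. These spaces form a vector bundle on $X$,

$$E=\{([x],v)\in X\times V:\ v\in T_x\},$$

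whose dual is denoted by $\widetilde\Omega^1_X(1)$. The projection $f:E\to V$ is a projective morphism. It is the affine form of the *tangent map*, and its fibers are

$$R_v=\{[x]\in X:\ v\in T_x\}.$$

A section of $S^m[\widetilde\Omega^1_X(1)]$ is a regular function $\omega$ on $E$ that is homogeneous of degree $m$ in $v$. The bundle $\Omega^1_X(1)$ is dual to $E/\mathcal O_X(-1)$. Hence $\omega$ is a section of $S^m[\Omega^1_X(1)]$ exactly when

$$\omega([x],v+tx)=\omega([x],v)\qquad\text{for all }([x],v)\in E,\ t\in\mathbb C. \tag{1.1.2}$$

For a homogeneous polynomial $h$ on $V$, put

$$\delta h(x,s,v)=\frac{h(x+sv)-h(x)}{s}.$$

This is a polynomial, homogeneous in $(x,s)$, and its value at $s=0$ is $dh_x(v)$.

**Lemma 1.1** (Zak). *Let $\lambda\ne0$ be a linear form on $V$. The set of points $[x]\in X$ with $\lambda|_{T_x}=0$ has dimension at most $c-1$.*

*Proof.* Suppose this closed set has a component $Y$ of dimension at least $c$. As $X$ is nondegenerate, there is $v\in\hat X$ with $\lambda(v)\neq0$. The intersection $\hat Y\cap(\hat X-v)$ contains $0$, so its dimension is at least

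$$(c+1)+(n+1)-(N+1)=1.$$

It therefore contains points $y_j$ with $|y_j|\to\infty$. Put $s_j=1/|y_j|$ and pass to a subsequence for which $s_jy_j\to y\in\hat Y\setminus\{0\}$.

Both $s_jy_j$ and $s_jy_j+s_jv$ lie on $\hat X$. So $\delta h(s_jy_j,s_j,v)=0$ for every homogeneous $h$ vanishing on $X$. In the limit $dh_y(v)=0$ for all such $h$, that is, $v\in T_y$. Then $\lambda(v)=0$, a contradiction. ∎

### 1.2 The fibers of the tangent map

Let $V^\circ=V\setminus\hat X$. Define $M\subset V^\circ\times\mathbb P(V\oplus\mathbb C)$ to be the set of points $(v,[x:s])$ such that

$$h(x)=\delta h(x,s,v)=0\qquad\text{for all homogeneous $h$ vanishing on }X.$$

The projection $g:M\to V^\circ$ is projective, and we denote its fibers by $M_v$. The affine part $s=1$ of $M_v$ is $\hat X\cap(\hat X-v)$. Its section by the hyperplane $s=0$ is $R_v$.

Since $v\notin\hat X$, the point $[0:1]$ is not on $M_v$. Projection from that point defines a morphism

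$$\pi:M\to X,\qquad (v,[x:s])\mapsto[x],$$

which is therefore *finite on each fiber* $M_v$.

**Lemma 1.2.** *(a) The variety $M$ is smooth and irreducible of dimension $2n+2$. The equation $s=0$ cuts out, with multiplicity one, the smooth divisor $f^{-1}(V^\circ)$.*

*(b) The image of $dg$ at $(v,[x:s])$ contains $T_x$. If $s\neq0$, it equals $T_x+T_{x+sv}$.*

*Proof.* Where $s\ne0$, normalize $s=1$ and put $y=x+v$. This identifies $M\cap\{s\neq0\}$ with the nonempty open subset $\{y-x\notin\hat X\}$ of $(\hat X\setminus\{0\})^2$, and $g$ with the map $(x,y)\mapsto y-x$. So this part of $M$ is smooth and irreducible of dimension $2n+2$, and (b) holds on it.

Now take a point $(v_0,[x_0:0])\in M$. Choose homogeneous equations $h_1,\dots,h_c$ that define $\hat X$ near $x_0$ and have independent differentials there. Near our point both $x$ and $x+sv$ are close to $x_0$, so $M$ is defined by $h_i=\delta h_i=0$ for $1\le i\le c$.

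The $2c+1$ functions $s$, $h_i$, $\delta h_i$ have independent differentials at the point. Indeed, $s$ and the $h_i$ are independent and do not involve $v$, while the derivatives of the $\delta h_i$ in $v$ are the independent forms $(dh_i)_{x_0}$. Thus $M$ is smooth there and $s=0$ is a smooth divisor. The complement of this divisor is then dense, which proves (a).

Finally, $M$ contains $(T_{x_0}\cap V^\circ)\times\{[x_0:0]\}$, which gives (b) at the point. ∎

The next lemma is the dimension count on which the proof rests.

**Lemma 1.3.** *Let $D\subset M$ be closed and irreducible, with $B=g(D)\ne V^\circ$. If $dg:TM\to V$ has rank at most $\dim B$ at a general point of $D$, then $\dim D-\dim B\le c-1$.*

*Proof.* By generic smoothness, a dense smooth open subset $D'\subset D$ maps submersively to the smooth locus of $B$. At $z\in D'$ the image of $dg$ contains $T_{g(z)}B$. After shrinking $D'$, the rank hypothesis makes the two spaces equal.

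Fix $b\in g(D')$ and a linear form $\lambda\neq0$ vanishing on $T_bB$. By Lemma 1.2(b), $\lambda$ vanishes on $T_x$ for every $[x]\in\pi(D'\cap M_b)$. This set has dimension $\dim D-\dim B$, because $\pi$ is finite on $M_b$. Now apply Lemma 1.1. ∎

**Theorem A.** *If $n>\frac23(N-1)$, then the tangent map is surjective with connected fibers, and $f_*\mathcal O_E=\mathcal O_V$.*

*Proof.* It is enough to show that $R_v$ is nonempty and connected for general $v$. The finite part of the Stein factorization of $f$ is then birational onto the normal variety $V$, hence an isomorphism.

If $c=1$ and $X=\{h=0\}$, then $R_v$ is cut out on $X$ by the polar $\partial_vh$, which has positive degree. It is nonempty and connected because $n\ge2$ [Ha77, III.7.9].

Let $c\ge2$. By (1.1.1),

$$\dim M-\dim V=n-c+1\ge c. \tag{1.2.1}$$

If $g$ were not surjective, Lemma 1.3 with $D=M$ would contradict (1.2.1). So $g$ is surjective. Let

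$$M\longrightarrow W\overset{q}{\longrightarrow}V^\circ$$

be its Stein factorization, with $W$ normal and irreducible and $q$ finite.

Suppose that $q$ is ramified along a prime divisor $\Delta\subset W$. The variety $W$ is smooth at a general point of $\Delta$, so some prime divisor $D\subset M$ maps onto $\Delta$. Its image $B=q(\Delta)$ has dimension $N$. By the chain rule, $dg$ has rank at most $N$ at a general point of $D$. But $\dim D-\dim B=\dim M-\dim V\geq c$, which contradicts Lemma 1.3.

Thus $q$ is étale in codimension one. Since $\hat X$ has codimension $c\ge2$, the map $q$ is a connected covering over the complement in $V$ of an algebraic subset of codimension at least two. That complement is simply connected, so $q$ has degree one.

For general $v$, the fiber $M_v$ is therefore a smooth connected projective variety of dimension $n-c+1\ge2$. Its hyperplane section $R_v$ is nonempty and connected [Ha77, III.7.9]. ∎

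### 1.3 Description and vanishing of the differentials

**Theorem B.** *Assume $n>\frac23(N-1)$. Then*

$$H^0(X,S^m[\widetilde\Omega^1_X(1)])=S^mV^*.$$

*The subspace $H^0(X,S^m[\Omega^1_X(1)])$ consists of the forms $F$ of degree $m$ such that*

$$F(v+tx)=F(v)\qquad\text{for all }x\in\hat X\setminus\{0\},\ v\in T_x,\ t\in\mathbb C. \tag{1.3.1}$$

*For $m\geq1$, this condition says that $\{F=0\}\cap T_xX$ is a cone with vertex $[x]$ for every $[x]\in X$.*

*Proof.* By Theorem A, every regular function on $E$ is $F\circ f$ for a unique polynomial $F$. The function is homogeneous of degree $m$ in $v$ exactly when $F$ is. Condition (1.1.2) becomes (1.3.1), which clearly implies the cone condition.

Conversely, assume the cone condition and let $v\in T_x$. The polynomial $t\mapsto F(v+tx)$ then vanishes either identically or nowhere, so it is constant. ∎

For a closed subset $Y\subset\mathbb P^N$, let $C_XY$ be the closure of the union of the lines joining a point $[x]\in X$ to a different point of $Y\cap T_xX$. Put $C^0_XX=X$ and $C^{k+1}_XX=C_X(C^k_XX)$. The variety $C_XX$ is the *t-trisecant variety* of [BoDeO08].

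**Theorem C.** *Assume $n>\frac23(N-1)$. If $C^k_XX=\mathbb P^N$ for some $k$, then*

$$H^0(X,S^m[\Omega^1_X(1)])=0\qquad\text{for all }m\ge1.$$

*Proof.* Let $F$ be a form of degree $m\geq1$ satisfying (1.3.1). Taking $v=0$ shows that $F$ vanishes on $X$. If $F$ vanishes on $Y$, taking $v\in\hat Y\cap T_x$ shows that it vanishes on $C_XY$. By induction $F$ vanishes on $C^k_XX=\mathbb P^N$, so $F=0$. ∎

**Remark.** Zak's linear normality theorem comes out of this argument as a consequence. A section $h$ of $\mathcal O_X(1)$ defines the function $dh_x(v)$ on $E$. By Theorem B this function is a linear form $F(v)$, and Euler's formula gives $h=F|_X$. It also follows that the bound in Theorems A and B is sharp. A general projection of $\mathbb P^2\times\mathbb P^2$ to $\mathbb P^7$ has $n=\frac23(N-1)$ and is not linearly normal.

## 2. Subvarieties of codimension one and two

Assume $n>\frac23(N-1)$, and let $F\ne0$ be a form of degree $m\ge1$ satisfying (1.3.1). Fix $v\in V^\circ$ with $F(v)\neq0$ that is a regular value of both $f$ and $g$. Put

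$$\lambda=\frac{dF_v}{mF(v)}.$$

Euler's formula gives $\lambda(v)=1$. Differentiating (1.3.1) at $t=0$ shows that $\lambda$ vanishes on $R_v$.

**Lemma 2.1.** *If $x$ and $x+sv$ lie on $\hat X$ and $s\ne0$, then $s=-2\lambda(x)$. In particular, $\lambda(x+sv)=-\lambda(x)$.*

*Proof.* By the choice of $v$ and Lemma 1.2(a), $M_v$ is smooth of pure dimension $n-c+1\geq1$, and $s$ vanishes on it to first order along $R_v$. Hence $\lambda(x)/s$ is a regular function on the projective variety $M_v$. On each connected component it is a constant $a$.

The involution $[x:s]\mapsto[x+sv:-s]$ preserves $M_v$ and fixes the points with $s=0$. Every component contains such a point, so every component is preserved. Therefore

$$a=\frac{\lambda(x+sv)}{-s}=-a-1,$$

and $a=-\frac12$. ∎

**Theorem D.** *Suppose that $c=1$ and $n\ge2$, or that $c=2$ and $n\ge3$. Then*

$$H^0(X,S^m[\Omega^1_X(1)])=0\qquad\text{for all }m\ge1$$

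*if and only if $X$ is not contained in a quadric.*

*Proof.* In both cases (1.1.1) holds, so Theorem B applies. If a quadratic form $Q\neq0$ vanishes on $X$, then for $w\in T_x$,

$$Q(w+tx)=Q(w)+t\,dQ_x(w)+t^2Q(x)=Q(w).$$

So the powers of $Q$ give nonzero sections in every even degree.

Conversely, suppose that there is a nonzero section $F$ of degree $m\geq 1$, and take $v$ and $\lambda$ as above. The projection $p:V\to V/\mathbb Cv$ is finite on $\hat X$, because $v\notin\hat X$. By Lemma 2.1, each fiber of $p|_{\hat X}$ has at most two points, and $\lambda^2$ is constant on it.

If $c=1$, a general line through $[v]$ meets $X$ in $\deg X$ distinct points. So $X$ is a quadric.

Let $c=2$. Then $Y=p(\hat X)$ is a hypersurface in $V/\mathbb Cv\cong\mathbb C^{n+2}$. On $\hat X$ we have $\lambda^2=\varphi\circ p$, for a function $\varphi$ on the cone $Y$ that is homogeneous of degree two. We show that $\varphi$ is the restriction of a quadratic form.

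The subset $Z=p(\hat R_v)$ contains $0$ and has dimension $n-1$, so it has codimension two in $Y$. Over $Y\setminus Z$ the map $p|_{\hat X}$ is an immersion. Near a point of $Y\setminus Z$, the hypersurface $Y$ therefore consists of one or two smooth sheets, and $\varphi$ is holomorphic on each.

If there are two sheets, they come from points $x$ and $x+sv$. As $v$ is a regular value of $g$, Lemma 1.2(b) gives $T_x+T_{x+sv}=V$, so the sheets are transverse. In suitable local coordinates $(t_1,t_2,u)$ we then have $Y=\{t_1t_2=0\}$, and $\varphi$ is the restriction of the holomorphic function

$$\varphi(t_1,0,u)+\varphi(0,t_2,u)-\varphi(0,0,u).$$

Thus $\varphi$ is holomorphic on $Y\setminus Z$.

On a Cohen–Macaulay complex space, and in particular on a hypersurface, holomorphic functions extend across closed analytic subsets of codimension at least two [Sch64]. So near $0$ the function $\varphi$ agrees on $Y\setminus Z$ with a convergent power series. By homogeneity, it agrees on all of $Y\setminus Z$ with the quadratic part $Q_0$ of that series.

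The quadratic form

$$Q=\lambda^2-Q_0\circ p$$

vanishes on a dense subset of $\hat X$, and hence on $X$. It is nonzero because $Q(v)=1$. ∎

**Remark.** For hypersurfaces, the condition in Theorem D is also equivalent to $C_XX=\mathbb P^N$. If $X$ is a quadric, the proof of Theorem C gives $C_XX\subset X$. Suppose instead that $\deg X\ge3$. A general tangent line has contact of order exactly two, since the second fundamental form of $X$ is not identically zero. Such a line meets $X$ in a further point, and by Theorem A these lines sweep out a dense subset of $\mathbb P^N$.
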